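\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\cC}{{\cal C}}
\newcommand{\cS}{{\cal S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\textup{J}}
\newcommand{\Hm}{\textup{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}

\title{Codes with Large Distance Are Spectrally Far from Perfect\\ in the Johnson and Hamming Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Delsarte proved in 1973 that a code with minimum distance $d$ has external distance $s\ge\lfloor (d-1)/2\rfloor$, with equality exactly for perfect codes. The nonexistence theorems for perfect codes, including the recent proof of Delsarte's conjecture, improve this inequality by one. We improve it by a constant factor. Every binary code with at least four codewords satisfies $s\ge(3/4-o(1))d$ as $d\to\infty$, uniformly in the length. Every such code in a Johnson scheme $\J(n,w)$ satisfies $s\ge(3/4-o(1))d-\log\log\log n$, and the last term is not needed if $n>3w$. Similar bounds hold over every alphabet. When $n/d\to\infty$ and the parameters are at most $\exp((\log d)^{4/3})$, we obtain the best possible bound $s\ge(1-o(1))d$. As a consequence, uniformly packed codes of any fixed order over any fixed alphabet have bounded radius. The proofs use a divisibility condition which holds for codes in all distance-regular graphs, equidistribution results for primes, and an analysis of the prime factors in the denominator of the density of a code.
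\end{abstract}

\section{Introduction}

Two of the parameters which Delsarte~\cite{Del73,Del73b} attached to a code govern its regularity. One is the minimum distance $d$, which determines the packing radius $e=\lfloor (d-1)/2\rfloor$. The other is the external distance $s$, the number of nonprincipal nonzero terms of the dual distance distribution. For a linear code, $s$ is the number of nonzero weights of the dual code. Delsarte proved that
\begin{equation}\label{eq:Delsarte}
s\ge e,
\end{equation}
with equality if and only if the code is perfect. The closer a code is to equality, the more structure it has. Codes with $s=e+1$ are uniformly packed, codes with $2s\le d+1$ are completely regular, and codes with $s\le d$ are distance invariant. In the spirit of~\cite{GvT75}, we say that a code is \emph{uniformly packed of order $r$} if $s\le e+r$.

Only the first two levels of this hierarchy are understood. Over finite fields, nontrivial codes of order $0$ or $1$ have $e\le3$ \cite{Tie73,vTi76,ZiLe73}. In the Johnson scheme, order $0$ is the subject of Delsarte's conjecture, which was proved only recently by Etzion, Zhang, and Zhong~\cite{EZZ26}. These theorems add $1$ or $2$ to the right side of~\eqref{eq:Delsarte}. The known constructions suggest that much more is true. The standard families with small $s$ and unbounded $d$, namely MDS codes and Steiner systems, give $s\le d-1$, which is about twice the value in~\eqref{eq:Delsarte}. This raises the question whether perfect codes of large radius fail narrowly, or whether a whole range of parameters around them is empty. We show that such a range is empty.

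The vertices of the Johnson scheme $\J(n,w)$ are the $w$-subsets of an $n$-set, and the distance between $X$ and $Y$ is $|X\setminus Y|$. By complementation we assume throughout that
$$
v\triangleq n-w\ge w .
$$
The Hamming scheme $\Hm(n,q)$ consists of the words of length $n$ over an alphabet of size $q\ge2$. No linearity is assumed, and $q$ need not be a prime power. Logarithms are natural unless a base is shown. Our main result is the following theorem.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ and every integer $\omega\ge1$ there exists $d_0$ such that the following statements hold for each code with at least four codewords and minimum distance $d\ge d_0$.
\begin{itemize}
\item[\textup{(1)}] In $\J(n,w)$ we have
$$
s\ge\Bigl(\frac34-\varepsilon\Bigr)d-\log\log\log n .
$$
If $n>3w$, then $s\ge(3/4-\varepsilon)d$.
\item[\textup{(2)}] In $\Hm(n,q)$, where $q$ has at most $\omega$ distinct prime divisors, we have
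$$
s\ge\Bigl(\frac34-\varepsilon\Bigr)d
$$
if $q=2$ or $n\ge 9d/4$. In the remaining case $s\ge(2/3-\varepsilon)d$.
\end{itemize}
\end{theorem}

Some assumption on the size of the code is required, since a pair of complementary binary words has $s=\lfloor d/2\rfloor$. Taking $\varepsilon=1/24$ and using $d>2e$ gives a bound for all orders at once.

\begin{corollary}\label{cor:order}
Let $\cC$ be a uniformly packed code of order $r$ with at least four codewords. In $\Hm(n,q)$ its radius satisfies $e\le\max\{4r,e_0\}$, where $e_0$ depends only on the number of prime divisors of $q$. In $\J(n,w)$ the same bound holds, with an absolute $e_0$, if $n>3w$. For $n\le3w$ it holds with $r+\log\log\log n$ in place of $r$.
\end{corollary}

For a wide range of lengths we determine the correct constant. Define
$$
T(d)\triangleq\exp\bigl((\log d)^{4/3}\bigr),
$$
which grows faster than every power of $d$. A code is called \emph{short} if it lies in $\J(n,w)$ with $v\le T(d)$, or in $\Hm(n,q)$ with $nq\le T(d)$. Otherwise it is called \emph{long}. Let $N\triangleq v$ in the Johnson scheme and $N\triangleq n$ in the Hamming scheme.

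\begin{theorem}\label{thm:sharp}
For every $\varepsilon>0$ there exists $d_0$ such that each short code with minimum distance $d\ge d_0$ satisfies
$$
s\ge\Bigl(1-\varepsilon-\frac dN\Bigr)d .
$$
\end{theorem}

The constant $1$ cannot be improved in either scheme. If $d$ is a large prime power, then the lines of a projective plane of order $d$ form a short code in $\J(d^2+d+1,d+1)$ with minimum distance $d$ and $s\le d-1$. So does an extended Reed--Solomon code with distance $d$ in $\Hm(d^2,d^2)$.

We expect that $s\ge(1-o(1))d$ holds for all lengths, but we do not prove this. We also do not remove the term $\log\log\log n$, which comes from the possibility that many prime powers lie in one short interval. Our results concern large $d$. In particular, they do not replace the proof in~\cite{EZZ26}, and they say nothing about the open cases $e=1,2$ of perfect codes over alphabets whose size is not a prime power.

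There are two techniques in the paper. The first shows, roughly, that $N$ has remainder at most $s$ modulo every prime between $s$ and $d$. For short codes this contradicts the equidistribution of these remainders. The second concerns the ratio between the size of the space and the size of the code. This ratio is large by the packing bounds, and its numerator divides a product of $s$ eigenvalue gaps. At least $e$ of the eigenvalues are close together, and we show that each of these contributes much less than its full gap to the numerator.

The paper is organized as follows. Section~\ref{sec:survey} contains the definitions, a survey of earlier work, and the quoted results. Section~\ref{sec:divide} proves a divisibility condition for codes in an arbitrary distance-regular graph (Theorem~\ref{thm:divide}). Section~\ref{sec:short} applies it to short codes (Theorem~\ref{thm:short}) and proves Theorem~\ref{thm:sharp}. Section~\ref{sec:spectrum} locates $e$ of the eigenvalues of a code (Lemma~\ref{lem:central}). Long codes are treated in Section~\ref{sec:Hamming} for the Hamming scheme (Theorem~\ref{thm:longH}), and in Sections~\ref{sec:primes} and~\ref{sec:Johnson} for the Johnson scheme (Theorem~\ref{thm:longJ}). These three exclusion theorems together give Theorem~\ref{thm:main}.

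\section{Survey of Known Results and Tools}\label{sec:survey}

Let $\Gamma$ be a distance-regular graph with vertex set $V$, valency $k$, intersection numbers $a_i,b_i,c_i$, and distance matrices $A_i$, where $A=A_1$. The following facts can be found in~\cite{BCN89}. A sphere of radius $i$ has $k_i=b_0\cdots b_{i-1}/(c_1\cdots c_i)$ vertices, and a ball has $\Phi_i=k_0+\cdots+k_i$ vertices. For $i$ at most the diameter there is a monic $P_i\in\Z[x]$ of degree $i$ such that
\begin{equation}\label{eq:Pi}
P_i(A)=c_1\cdots c_i\,A_i .
\end{equation}
Let $k=\theta_0>\theta_1>\cdots$ be the eigenvalues of $A$ and $E_0,E_1,\ldots$ the projections onto the eigenspaces. In $\J(n,w)$,
\begin{equation}\label{eq:parJ}
b_i=(w-i)(v-i),\quad c_i=i^2,\quad a_i=i(n-2i),\quad k-\theta_j=j(n+1-j).
\end{equation}
In $\Hm(n,q)$,
\begin{equation}\label{eq:parH}
b_i=(n-i)(q-1),\quad c_i=i,\quad a_i=i(q-2),\quad k-\theta_j=qj .
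\end{equation}

A code is a subset $\cC\subseteq V$ with at least two elements, and $\chi$ denotes its characteristic vector. Its \emph{spectral support} and its external distance are
$$
\cS\triangleq\{j\ge1 : E_j\chi\ne0\},\qquad s=|\cS| .
$$

\begin{proposition}[Delsarte~\cite{Del73}]\label{prop:cover}
The covering radius of a code is at most $s$. In particular, $s\ge e$.
\end{proposition}

Perfect codes over finite fields were settled by Tiet\"av\"ainen~\cite{Tie73} and by Zinoviev and Leontiev~\cite{ZiLe73}, following the work of van Lint. For arbitrary alphabets, Best~\cite{Best83} and Hong~\cite{Hon84} completed the case $e\ge3$, and Bennett~\cite{Ben26} has partial results for $e=2$. Uniformly packed codes were introduced by Semakov, Zinoviev, and Zaitsev~\cite{SZZ71} and generalized by Goethals and van Tilborg~\cite{GvT75}. Van Tilborg~\cite{vTi76} excluded order $1$ for $e>3$ over finite fields. A completely regular code has covering radius $s$, and it is a well-known open problem, going back to Neumaier~\cite{Neu92}, whether nontrivial codes of this kind have bounded minimum distance; see the survey~\cite{BRZ19}. Theorem~\ref{thm:main} confirms this for binary codes whose covering radius is at most $(3/4-\varepsilon)d$.

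In the Johnson scheme, Martin~\cite{Mar92} studied completely regular codes, and Etzion~\cite{Etz96} derived divisibility conditions from Steiner systems embedded in a perfect code. Etzion and Schwartz~\cite{EtSc04} used the strength of such a code as a design. Gordon~\cite{Gor06} showed, for radius $1$, that the primes which divide the size of the ball have powers which are close together, and he studied the sum of the reciprocals of the exponents. Etzion, Zhang, and Zhong~\cite{EZZ26} (see also~\cite{ZhZh26}) developed this localization for all radii and proved Delsarte's conjecture. We are not aware of an earlier lower bound on $s-e$ which tends to infinity with $e$, in either scheme, for general codes and lengths.

We use several ideas from other work. Lemmas~\ref{lem:local} and~\ref{lem:balanced} adapt the localization and the sum of reciprocals of~\cite{EZZ26,Gor06} to codes which need not be designs and whose size need not divide $|V|$. Lemma~\ref{lem:Lloyd} is the usual integrality argument behind Lloyd's theorem, and its use in Section~\ref{sec:Hamming} is close to Ward's bound for divisible codes~\cite{War92}. Reduction modulo a prime just below a degree was used for another problem by von zur Gathen and Roche~\cite{GaRo97}. Lemma~\ref{lem:Elias} is the Elias--Bassalygo argument, Lemma~\ref{lem:central} is a form of the Chebyshev--Markov separation argument, and Lemma~\ref{lem:unbalanced} uses an auxiliary polynomial in the manner of~\cite{BoPi89}.

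Besides the estimates of Chebyshev and Mertens, two results from number theory are needed. We write $\nu_p$ for the $p$-adic valuation.

\begin{proposition}[Kummer's theorem]\label{prop:Kummer}
The valuation $\nu_p\bigl(\binom{v+r}{r}\bigr)$ is the number of carries in the base-$p$ addition of $v$ and $r$. In particular, a prime power which divides $\binom{v+r}{r}$ is at most $v+r$.
\end{proposition}

\begin{proposition}[The equidistribution estimate in Section~1.3 of~\cite{MRSTT22}]\label{prop:equi}
Let $\epsilon,B>0$, let $P\ge2$, and let $I\subseteq[P,2P]$ be an interval. Let $M,N=O(\exp(\log^{3/2-\epsilon}P))$ and let $W$ be a smooth $\Z^2$-periodic function on $\mathbb{R}^2$. Then
$$
\sum_{\substack{p\in I\\ p\text{ prime}}}W\Bigl(\frac Np,\frac M{p^2}\Bigr)=\int_IW\Bigl(\frac Nt,\frac M{t^2}\Bigr)\frac{dt}{\log t}+O_{\epsilon,B}\bigl(\|W\|_{C^3}\,P\log^{-B}P\bigr).
$$
\end{proposition}

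\section{A Divisibility Condition for All Codes}\label{sec:divide}

The divisibility conditions for perfect codes are usually derived from the Steiner systems which they contain. In this section we obtain such a condition from $d$ and $s$ alone.

\begin{lemma}\label{lem:walks}
If $g\in\Z[x]$ and the vertices $y,z$ are at distance at least $d$, then $c_1\cdots c_d$ divides $g(A)_{y,z}$.
\end{lemma}
\begin{proof}
Since $P_d$ is monic, we can write $g=uP_d+g_0$, where $u,g_0\in\Z[x]$ and $\deg g_0<d$. We have $g_0(A)_{y,z}=0$, and by~\eqref{eq:Pi} all the entries of $u(A)P_d(A)$ are divisible by $c_1\cdots c_d$.
\end{proof}

\begin{theorem}\label{thm:divide}
If a code in a distance-regular graph has minimum distance $d$ and external distance $s<d$, then
$$
c_{s+1}c_{s+2}\cdots c_d\ \Big|\ b_0b_1\cdots b_s .
$$
\end{theorem}
\begin{proof}
Let $F(x)=\prod_{j\in\cS}(x-\theta_j)$. The polynomial $(x-k)F(x)$ is the monic polynomial $g$ of least degree with $g(A)\chi=0$. It is rational and it divides the characteristic polynomial of $A$, and hence $F\in\Z[x]$. Define
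$$
B\triangleq c_1\cdots c_s\,(A_0+A_1+\cdots+A_s)(kI-A)F(A).
$$
By~\eqref{eq:Pi}, $B$ is a polynomial in $A$ with integer coefficients, and $B\chi=0$. For a codeword $z$ we therefore have $B_{z,z}=-\sum_{y\in\cC\setminus\{z\}}B_{z,y}$. By Lemma~\ref{lem:walks}, $c_1\cdots c_d$ divides $B_{z,z}$.

It remains to compute this entry. Counting the edges which leave a ball of radius $s$ gives
$$
(A_0+\cdots+A_s)(kI-A)=b_sA_s-c_{s+1}A_{s+1}.
$$
Since $F$ is monic of degree $s$, the entry $F(A)_{y,z}$ equals $c_1\cdots c_s$ when $y$ is at distance $s$ from $z$, and it vanishes at distance $s+1$. Thus
$$
B_{z,z}=(c_1\cdots c_s)^2\,b_sk_s=(c_1\cdots c_s)(b_0\cdots b_s),
$$
and the claim follows.
\end{proof}

\begin{corollary}\label{cor:divide}
Let $s<d$. For a code in $\J(n,w)$ and in $\Hm(n,q)$ we have, respectively,
$$
\Bigl(\frac{d!}{s!}\Bigr)^2\ \Big|\ \prod_{i=0}^s(w-i)(v-i)
\qquad\text{and}\qquad
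\frac{d!}{s!}\ \Big|\ (q-1)^{s+1}\prod_{i=0}^s(n-i).
$$
\end{corollary}

For a binary perfect code this is the integrality of the number of blocks of a Steiner system S$(e+1,2e+1,n)$. For an arbitrary binary code it implies that the remainder of $n$ modulo $p$ is at most $s$ for every prime $p\le d$. Equality holds at $p=5$ for the Golay code ($n=23$, $s=3$) and for its extension ($n=24$, $s=4$).

\section{Exclusion of Short Codes}\label{sec:short}

To apply Corollary~\ref{cor:divide} we need a prime below $d$ modulo which $N$ has a large remainder. In the Johnson scheme the square of this prime must also avoid the factors $w-i$. We write $N\bmod p$ for the least nonnegative remainder.

\begin{lemma}\label{lem:prime}
For every $0<\eta<1$ there exist $c,d_0>0$ with the following property. Let $d,M,N$ be integers with $d_0\le d\le M\le N\le T(d)$, and let
$$
\kappa=\lceil(1+\eta)N/d\rceil,\qquad P=N/\kappa .
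$$
Then there are at least $cd/\log d$ primes $p\le d$ such that $N\bmod p\ge(1-\eta)P$ and $p^2$ divides none of $M,M-1,\ldots,M-d+1$.
\end{lemma}
\begin{proof}
We have $\kappa\ge2$ and $d/3\le P\le d/(1+\eta)$. Let $I=[P,(1+\eta)P]$. Fix a smooth $1$-periodic function $W_1$, with values in $[0,1]$, which is supported in $(1-\eta,1)+\Z$ and equals $1$ on $[1-3\eta/4,1-\eta/4]+\Z$.

As $t$ runs over $I$, the number $N/t$ runs over $[\kappa-\ell,\kappa]$, where $\ell=\kappa\eta/(1+\eta)\ge\eta$. This interval contains at least $\max\{1,\lfloor\ell\rfloor\}\ge\ell/2$ disjoint intervals of length $\eta/2$ on which $W_1=1$. The derivative of $N/t$ varies on $I$ by a factor of at most $4$. Hence $W_1(N/t)=1$ on a proportion of at least $\eta/16$ of $I$.

If $M<P^2$, let $W_2=1$. In this case the condition on $p^2$ holds for every $p\in I$, since $M,\ldots,M-d+1$ are positive and smaller than $p^2$.

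If $M\ge P^2$, let $\xi=\eta^2/1536$. Fix a smooth $1$-periodic function $W_2$, with values in $[0,1]$, which vanishes within distance $\xi/2$ of $\Z$ and equals $1$ at distance at least $\xi$ from $\Z$. The number $M/t^2$ runs over an interval of length $\ell'\ge1-(1+\eta)^{-2}\ge\eta/2$. The proportion of this interval on which $W_2\ne1$ is at most $2\xi(\ell'+1)/\ell'\le6\xi/\eta$. The derivative of $M/t^2$ varies by a factor of at most $8$, so $W_2(M/t^2)\ne1$ on a proportion of at most $48\xi/\eta=\eta/32$ of $I$. Moreover, if $p\in I$ and $W_2(M/p^2)\ne0$, then $M\bmod p^2\ge\xi p^2/2\ge d$ for large $d$, which gives the condition on $p^2$.

In both cases,
$$
\int_IW_1\Bigl(\frac Nt\Bigr)W_2\Bigl(\frac M{t^2}\Bigr)\frac{dt}{\log t}\ge\frac{\eta^2P}{32\log d}.
$$
Apply Proposition~\ref{prop:equi} with $\epsilon=1/10$ and $B=2$. For large $d$ it gives at least $\eta^2P/(64\log d)$ primes $p\in I$ with $W_1(N/p)W_2(M/p^2)\ne0$. Each of them satisfies $p\le d$ and $N\bmod p>(1-\eta)p\ge(1-\eta)P$.
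\end{proof}

\begin{lemma}\label{lem:shortbound}
Let $0<\eta<1$ and let $d$ be sufficiently large in terms of $\eta$. Every short code satisfies
$$
s\ge(1-2\eta)\,\frac{x}{\lceil x\rceil}\,d,\qquad\text{where}\quad x=(1+\eta)\frac Nd .
$$
\end{lemma}
\begin{proof}
In $\J(n,w)$ we have $d\le w\le v$, and we take a prime $p$ from Lemma~\ref{lem:prime} with $M=w$. In $\Hm(n,q)$ we take $M=d$. Since $q\le T(d)$, the number $q-1$ has $O((\log d)^{4/3})$ prime divisors, so we can choose $p\nmid q-1$.

Suppose that $s<N\bmod p$. Then $s<p\le d$, so $p$ divides $d!/s!$, and $p$ divides none of $N,N-1,\ldots,N-s$. In the Hamming scheme this contradicts Corollary~\ref{cor:divide}. In the Johnson scheme the corollary gives $p^2\mid w(w-1)\cdots(w-s)$. At most one of these factors is divisible by $p$, so that factor is divisible by $p^2$, contrary to the choice of $p$. Therefore
$$
s\ge(1-\eta)P=\frac{1-\eta}{1+\eta}\cdot\frac{x}{\lceil x\rceil}\,d,
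$$
which implies the claim.
\end{proof}

Lemma~\ref{lem:shortbound} is weakest when $N/d$ is small, and there we use the covering radius. Let $\Delta$ be the average distance in the scheme, that is, $\Delta=wv/n$ in $\J(n,w)$ and $\Delta=n(q-1)/q$ in $\Hm(n,q)$. The vertices can be represented by unit vectors so that vertices at distance $i$ have inner product $1-i/\Delta$. For this, center and normalize the characteristic vectors of the $w$-subsets, or replace the $q$ letters by the vertices of a regular simplex. Among any four unit vectors there are two with inner product at least $-1/3$. Hence
\begin{equation}\label{eq:four}
|\cC|\ge4\quad\Longrightarrow\quad\Delta\ge3d/4 .
\end{equation}

\begin{lemma}\label{lem:Elias}
Let $\beta=\sqrt{\max\{0,1-d/\Delta\}}$. For every $0<\eta<1$ we have
$$
s\ge(1-\beta-\eta)\Delta-2\eta^{-2}-1 .
$$
\end{lemma}
\begin{proof}
We may assume that $\beta+\eta<1$. Let $R=\lfloor(1-\beta-\eta)\Delta\rfloor$, and suppose that a ball of radius $R$ contains $L$ codewords. Their vectors have inner product at least $\beta+\eta$ with the center and at most $\beta^2$ with each other. Estimating the squared norm of their sum gives $L^2(\beta+\eta)^2\le L+L^2\beta^2$, so $L\le\eta^{-2}$. Together with Proposition~\ref{prop:cover} this yields
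$$
|\cC|\Phi_R\le\eta^{-2}|V|\le\eta^{-2}|\cC|\Phi_s .
$$
For $i<R$ we have $b_i\ge(w-\Delta)(v-\Delta)=\Delta^2$ in the Johnson scheme, and $b_i\ge(n-\Delta)(q-1)=\Delta$ in the Hamming scheme. Since $i+1\le(1-\eta)\Delta$, in both schemes $k_{i+1}/k_i=b_i/c_{i+1}\ge1/(1-\eta)$. It follows that $\Phi_{i+1}\ge\Phi_i/(1-\eta)$ for $i<R$. If $s<R$, we obtain $(1-\eta)^{s-R}\le\eta^{-2}$, and hence $R-s\le2\eta^{-1}\log(1/\eta)\le2\eta^{-2}$.
\end{proof}

From now on $o(\cdot)$ refers to $d\to\infty$. It is uniform in all the other parameters, except that in Section~\ref{sec:Hamming} it depends on $\omega$.

\begin{theorem}\label{thm:short}
A short code with at least four codewords satisfies $s\ge(3/4-o(1))d$ if it lies in $\J(n,w)$, in $\Hm(n,2)$, or in $\Hm(n,q)$ with $n\ge9d/4$. In the remaining case it satisfies $s\ge(2/3-o(1))d$.
\end{theorem}
\begin{proof}
We have $x/\lceil x\rceil\ge3/4$ for $x\ge9/4$, and $x/\lceil x\rceil\ge2/3$ for $x\ge4/3$. Thus Lemma~\ref{lem:shortbound} gives the constant $3/4$ when $N\ge9d/4$, and the constant $2/3$ when $N\ge4d/3$.

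Let $N<9d/4$. Then $\Delta\le N=O(d)$, and Lemma~\ref{lem:Elias} with $\eta=d^{-1/3}$ gives $s\ge(1-\beta)\Delta-o(d)$. If $d\ge\Delta$, then $\beta=0$ and~\eqref{eq:four} completes the proof. If $d<\Delta$, then $(1-\beta)\Delta=d/(1+\beta)$. In $\J(n,w)$ and in $\Hm(n,2)$ we have $\Delta\le N/2<9d/8$, so $\beta<1/3$ and $d/(1+\beta)>3d/4$. In $\Hm(n,q)$ with $n<4d/3$ we have $\Delta<4d/3$, so $\beta<1/2$ and $d/(1+\beta)>2d/3$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:sharp}.}
We may assume that $\varepsilon<1$. Apply Lemma~\ref{lem:shortbound} with $\eta=\varepsilon/2$, and note that $x/\lceil x\rceil\ge1-1/x\ge1-d/N$. \hfill$\Box$

\section{The Spectral Support and the Index of a Code}\label{sec:spectrum}

For long codes Corollary~\ref{cor:divide} is not sufficient, since its conditions hold whenever $d!$ divides $n$, or both $w$ and $v$. We turn to the \emph{index} of the code,
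$$
\iota\triangleq |V|/|\cC| .
$$
For a perfect code the index is the size of a ball. In general it is only a rational number. We denote by $a$ its numerator in lowest terms, so that $\iota\le a$.

\begin{lemma}\label{lem:Lloyd}
Let $f$ be an integer-valued function on a Johnson or a Hamming scheme, with average $\bar f$. Suppose that $E_jf=0$ for all $j\ge1$ outside a set ${\cal T}$ of nonzero indices. Then $\bar f\prod_{j\in{\cal T}}(k-\theta_j)$ is an integer. In particular, $a$ divides $\prod_{j\in\cS}(k-\theta_j)$.
\end{lemma}
\begin{proof}
The eigenvalues are integers, so $\prod_{j\in{\cal T}}(A-\theta_jI)f$ is an integer vector. All its entries are equal to $\bar f\prod_{j\in{\cal T}}(k-\theta_j)$. For the last claim take $f=\chi$, whose average is $1/\iota$.
\end{proof}

The spectral support of a perfect code is given by the zeros of the Lloyd polynomial. For other codes it is not determined by the parameters, but $e$ of its elements can still be located.

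\begin{lemma}\label{lem:central}
Suppose that $Y\ge a_i+\sqrt{b_{i-1}c_i}+\sqrt{b_ic_{i+1}}$ for all $0\le i\le e$, where $b_{-1}c_0=0$. Then at least $e$ elements $j\in\cS$ satisfy $|\theta_j|\le Y$.
\end{lemma}
\begin{proof}
If $Y\ge k$, this is Proposition~\ref{prop:cover}. Let $Y<k$, let $\mu_j=\|E_j\chi\|^2/|\cC|$, and let $\mathbf{z}$ be the characteristic vector of one vertex. If $G$ is a polynomial of degree less than $d$, then $G(A)$ has a constant diagonal and vanishes at pairs of distinct codewords. Hence
\begin{equation}\label{eq:moments}
\sum_{j\in\cS\cup\{0\}}\mu_jG(\theta_j)=\frac{\chi^TG(A)\chi}{|\cC|}=\mathbf{z}^TG(A)\mathbf{z}.
\end{equation}
Let $g(x)$ be the product of $x-\theta_j$ over all $j\in\cS$ with $|\theta_j|\le Y$, and suppose that $\deg g\le e-1$. The polynomial $G(x)=(x^2-Y^2)g(x)^2$ has degree at most $2e<d$. For this $G$ the terms on the left of~\eqref{eq:moments} are nonnegative, and the term $j=0$ is positive. Therefore $\mathbf{u}=g(A)\mathbf{z}$ satisfies $\|A\mathbf{u}\|>Y\|\mathbf{u}\|$.

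Both $\mathbf{u}$ and $A\mathbf{u}$ lie in the span of the orthonormal vectors $A_i\mathbf{z}/\sqrt{k_i}$, $0\le i\le e$. The compression of $A$ to this span is a symmetric tridiagonal matrix with diagonal entries $a_i$ and off-diagonal entries $\sqrt{b_ic_{i+1}}$. Its row sums are at most $Y$, and hence so is its norm, a contradiction.
\end{proof}

\begin{corollary}\label{cor:central}
\begin{itemize}
\item[\textup{(1)}] In $\J(n,w)$, at least $e$ elements of $\cS$ have the form $j=w-h$ with $h\ge0$ and $h(h+v-w+1)\le dn$.
\item[\textup{(2)}] In $\Hm(n,q)$, at least $e$ elements of $\cS$ lie in one interval of length
$$
U\triangleq6d\max\{1,\sqrt{n/q}\}.
$$
\end{itemize}
\end{corollary}
\begin{proof}
By~\eqref{eq:parJ} and $\sqrt{wv}\le n/2$, in $\J(n,w)$ we can take $Y=(2e+1/2)n$. Here $\theta_{w-h}=h(h+v-w+1)-w$ and $Y+w\le dn$, which gives (1). By~\eqref{eq:parH}, in $\Hm(n,q)$ we can take $Y=dq+2\sqrt{dnq}$. The indices $j$ with $|\theta_j|\le Y$ lie in an interval of length $2Y/q\le U$.
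\end{proof}

\section{Exclusion of Long Codes in the Hamming Scheme}\label{sec:Hamming}

For a positive integer $j$, let $[j]_q$ be the largest divisor of $j$ which is composed of primes dividing $q$. In $\Hm(n,q)$ the numerator $a$ divides $q^n$. By Lemma~\ref{lem:Lloyd} it also divides $q^s\prod_{j\in\cS}j$, and hence
\begin{equation}\label{eq:upperH}
\iota\le q^s\prod_{j\in\cS}[j]_q .
\end{equation}
In a short interval only few integers can have a large part $[j]_q$.

\begin{lemma}\label{lem:smooth}
Suppose that $q$ has at most $\omega$ prime divisors and that $n\ge2$. Let $j_1,\ldots,j_e\in[1,n]$ be distinct integers in an interval of length $U\ge1$. For every integer $K\ge1$,
$$
\prod_{i=1}^e[j_i]_q\le n^{(K+1)^\omega}\bigl(Un^{\omega/K}\bigr)^e .
$$
\end{lemma}
\begin{proof}
Define the type of $j$ to be the vector with entries $\lfloor K\nu_p(j)\log p/\log n\rfloor$, where $p$ runs over the prime divisors of $q$. There are at most $(K+1)^\omega$ types. If two of the given integers $j\ne j'$ have the same type, then $p^{\nu_p(j)}$ and $p^{\nu_p(j')}$ differ by a factor of at most $n^{1/K}$ for each $p\mid q$. Hence $[j]_q\le\gcd(j,j')\,n^{\omega/K}\le Un^{\omega/K}$. An integer which is alone in its type contributes at most $n$.
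\end{proof}

\begin{theorem}\label{thm:longH}
Fix $\omega$. If $q$ has at most $\omega$ prime divisors, then every long code in $\Hm(n,q)$ satisfies $s\ge(3/4-o(1))d$.
\end{theorem}
\begin{proof}
Let $L=\log n$, $Q=\log q$, and $\Lambda=L+Q$. Since the code is long, $\log d=o(\Lambda)$. Apply Lemma~\ref{lem:smooth}, with $K=\lfloor\log d\rfloor$, to $e$ of the elements given by Corollary~\ref{cor:central}, and bound the other factors $[j]_q$ in~\eqref{eq:upperH} by $n$. This gives
$$
\log\iota\le s\Lambda-eL+\frac e2\max\{0,L-Q\}+o(d\Lambda).
$$
If $Q\le L$, we use the sphere-packing bound $\iota\ge\binom ne(q-1)^e\ge(nq/(2d))^e$ and obtain
$$
s\Lambda\ge e\Lambda+eL-\frac e2(L-Q)-o(d\Lambda)=\frac32e\Lambda-o(d\Lambda).
$$
If $Q>L$, we use the Singleton bound $\iota\ge q^{d-1}\ge q^{2e}$ and obtain
$$
s\Lambda\ge2eQ+eL-o(d\Lambda)\ge\frac32e\Lambda-o(d\Lambda).
$$
Since $e\ge d/2-1$, the theorem follows.
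\end{proof}

When $q$ is a prime power, the same argument also applies to a fixed radius.

\begin{corollary}\label{cor:fixed}
Fix a prime power $q$ and $e\ge1$. Only finitely many $q$-ary codes with packing radius $e$ have $s<(3e-1)/2$.
\end{corollary}
\begin{proof}
Take $e$ of the elements given by Corollary~\ref{cor:central}, and let $j_0$ be one with the largest part $[j_0]_q$. For each of the others, $[j]_q$ divides $j-j_0$ and hence is at most $U=O(\sqrt n)$. By~\eqref{eq:upperH}, $\binom ne\le q^sn^{s-e+1}U^{e-1}$. If $s<(3e-1)/2$, then the right side is $O(n^{e-1/2})$, so $n$ is bounded.
\end{proof}

The value $\lceil(3e-1)/2\rceil$ is attained by the Hamming codes for $e=1$ and by the Preparata codes for $e=2$. For $s=e+1$, Corollary~\ref{cor:fixed} gives the same threshold $e\le3$ as van Tilborg's theorem.

\section{Prime Factorization for the Index in the Johnson Scheme}\label{sec:primes}

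In the Johnson scheme every prime up to $n$ may divide $|V|$, so a different saving is required. We will show that when $j$ is close to $w$, the factor $j$ of the gap $j(n+1-j)$ is almost useless for the numerator $a$. First we remove these $j$ from the spectral support by passing to smaller subsets.

\begin{lemma}\label{lem:shadow}
For a code in $\J(n,w)$ and each $0\le r\le w$,
$$
a\ \Big|\ \binom{v+r}{r}\prod_{j\in\cS,\ j\le w-r}j(n+1-j).
$$
Moreover, $\iota\ge\binom{v+d-1}{d-1}\ge(v/d)^{d-1}$.
\end{lemma}
\begin{proof}
For a $(w-r)$-subset $Y$, let $f(Y)$ be the number of codewords which contain $Y$. The average of $f$ is
$$
|\cC|\binom wr\Big/\binom n{w-r}=\binom{v+r}{r}\Big/\iota .
$$
The linear map $\chi\mapsto f$ commutes with the permutations of the $n$ points. For $j\le u\le n/2$, the $j$th eigenspace of $\J(n,u)$ is the irreducible representation indexed by the partition $(n-j,j)$. By Schur's lemma, the nonprincipal components of $f$ therefore have indices $j\in\cS$ with $j\le w-r$. The gap $j(n+1-j)$ in~\eqref{eq:parJ} does not depend on the weight, so the first claim follows from Lemma~\ref{lem:Lloyd} in $\J(n,w-r)$. For $r=d-1$ we have $f\le1$, which gives the second claim.
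\end{proof}

For an integer $1\le H\le w/2$, define
$$
G\triangleq\gcd_{H\le r\le w}\binom{v+r}{r},\qquad \Upsilon\triangleq\gcd\Bigl(G,\ \prod_{h=0}^{H-1}(w-h)\Bigr).
$$
These numbers depend only on $w$, $v$, and $H$.

\begin{corollary}\label{cor:upperJ}
If at least $e$ elements of $\cS$ exceed $w-H$, then
$$
(v/d)^{d-1}\le n^s\,w^{s-e}\,\Upsilon .
$$
\end{corollary}
\begin{proof}
Let $\cS_1=\{j\in\cS:j>w-H\}$, and let $F$ be the product of $j(n+1-j)$ over $\cS\setminus\cS_1$. Lemma~\ref{lem:shadow} for all $H\le r\le w$ gives $a\mid FG$. For $r=0$ it gives $a\mid F\prod_{j\in\cS_1}j(n+1-j)$. Hence $a$ divides $F\,\Upsilon\prod_{j\in\cS_1}(n+1-j)$, which is at most $n^sw^{s-|\cS_1|}\Upsilon$. The claim follows from $(v/d)^{d-1}\le\iota\le a$.
\end{proof}

The rest of the section shows that $\Upsilon$ is small. Every prime divisor $p$ of $\Upsilon$ is at most $w$. Let $p^{\alpha_p}$ be the least power of $p$ which exceeds $w$, so that $\alpha_p\ge2$.

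\begin{lemma}\label{lem:local}
For each prime $p\mid\Upsilon$ there is an integer $1\le t_p\le H$ such that
$$
p^{\alpha_p}\mid v+t_p\qquad\text{and}\qquad\nu_p(\Upsilon)\le\nu_p(v+t_p)-\alpha_p+1 .
$$
\end{lemma}
\begin{proof}
Write $\alpha=\alpha_p$, and let $t\in[1,p^\alpha]$ satisfy $p^\alpha\mid v+t$. In each position below $\alpha$, the base-$p$ digits of $v$ and of $t-1$ add up to $p-1$.

Suppose that $t-1\ge H$. Let $r$ be the least integer such that $r\ge H$ and each digit of $r$ is at most the corresponding digit of $t-1$. Let $i=\nu_p(r)$. By minimality, $r-p^i<H$. If $r=p^i$, then $r\le p^{\alpha-1}\le w$. Otherwise $p^i\le r-p^i<H$, and hence $r<2H\le w$. The addition of $r$ and $v$ has no carry, so $p\nmid G$ by Proposition~\ref{prop:Kummer}, a contradiction. Thus $t\le H$, and we set $t_p=t$.

Now let $r$ be the least multiple of $p^{\alpha-1}$ which is at least $H$. Then $r\le\max\{p^{\alpha-1},2H\}\le w<p^\alpha$, so the only nonzero digit of $r$ is in position $\alpha-1$. When $r$ is added to $v$, carries can come only from this position and from the run of digits $p-1$ of $v$ which starts in position $\alpha$. This run has length $\nu_p(\lfloor v/p^\alpha\rfloor+1)=\nu_p(v+t)-\alpha$. Proposition~\ref{prop:Kummer} gives the bound on $\nu_p(\Upsilon)$.
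\end{proof}

When $v\le2w$, the parameter $H$ will be about $\sqrt{dw}$, and we use the spacing of perfect powers.

\begin{lemma}\label{lem:balanced}
If $v\le2w$, $w\ge64d^3$, and $H\le2\sqrt{dw}$, then
$$
\log\Upsilon\le\bigl(\sqrt d+2\log\log\log n+O(1)\bigr)\log n .
$$
\end{lemma}
\begin{proof}
For $p\mid\Upsilon$ we have $v+t_p<3w$, and hence $v+t_p=u\,p^{\alpha_p}$ with $u\in\{1,2\}$. By Lemma~\ref{lem:local}, $\nu_p(\Upsilon)=1$ for odd $p$ and $\nu_2(\Upsilon)\le2$. Since $p^{\alpha_p}\le n$, it follows that
$$
\log\Upsilon\le\log2+\log n\sum_{p\mid\Upsilon}\frac1{\alpha_p}.
$$
Group the primes $p$ according to $u$ and to the least prime divisor $\ell$ of $\alpha_p$, where $\ell\le\log_2n$. In one group, the numbers $p^{\alpha_p}$ are distinct $\ell$th powers which exceed $w$ and lie in an interval of length less than $H$. Two such powers differ by more than $\ell w^{1-1/\ell}$. Hence a group with $\ell=2$ has at most $1+\sqrt d$ members. Since $H\le w^{2/3}$, a group with $\ell\ge3$ has at most one member. By Mertens' estimate,
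$$
\sum_{p\mid\Upsilon}\frac1{\alpha_p}\le1+\sqrt d+2\sum_{\substack{3\le\ell\le\log_2n\\ \ell\text{ prime}}}\frac1\ell\le\sqrt d+2\log\log\log n+O(1).\qedhere
$$
\end{proof}

This lemma is the only source of the term $\log\log\log n$. Its proof shows that the term can be replaced by $\log\log\alpha$, where $\alpha\ge3$ is any upper bound on the exponents $\alpha_p$. Thus the term matters only when $v$ lies just below $p^\alpha$ or $2p^\alpha$ for an exponent $\alpha$ which is doubly exponential in $d$.

When $v/w$ is large, the cofactors $u$ are unbounded and the spacing argument fails. On the other hand, $H$ will now be of order $d$. We use the fact that $p$ divides one of the numbers $w-h$, and divides $v+t_p$ to a higher order.

\begin{lemma}\label{lem:unbalanced}
For every $\eta>0$ there exists $K$ such that, if $H\ge K$, $v\ge H^K$, and $v^{1/3}\le w\le v$, then
$$
\log\Upsilon\le\eta H\log v .
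$$
\end{lemma}
\begin{proof}
Fix an integer $R\ge6/\eta$, and let $D=2R$ and $M=R(D+1)$. For a prime $p\mid\Upsilon$, let $\sigma_p=p^{\nu_p(\Upsilon)}$. By Proposition~\ref{prop:Kummer}, $\sigma_p\le2v$. Since $p^{\alpha_p}>w$ and $w^4>2v$, each value of $t_p$ occurs for at most three primes. In particular, $\Upsilon$ has at most $3H$ prime divisors.

Call $p$ \emph{heavy} if $p>H$ and $\sigma_p>v^{1/R}$. We claim that there are fewer than $3M$ heavy primes. Given the claim,
$$
\log\Upsilon\le\bigl(\pi(H)+3M\bigr)\log(2v)+\frac{3H}{R}\log v ,
$$
where $\pi(H)=O(H/\log H)$ counts the primes up to $H$. For large $K$ this is at most $\eta H\log v$.

Suppose that the claim is false. Then there are heavy primes $p_1,\ldots,p_M$ whose values $t_i=t_{p_i}$ are distinct. Write $\sigma_i=\sigma_{p_i}$. Since $p_i>H$, there is exactly one $0\le h_i<H$ with $p_i\mid w-h_i$. Let $m_i$ be the largest power of $p_i$ which divides $w-h_i$. By the definition of $\Upsilon$, $\sigma_i$ divides $m_i$. Since $m_i\le w$, it divides $p_i^{\alpha_{p_i}-1}$. Together with Lemma~\ref{lem:local} this gives
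\begin{equation}\label{eq:tangent}
\sigma_i\mid w-h_i\qquad\text{and}\qquad\sigma_im_i\mid v+t_i .
\end{equation}

Since $M<\binom{D+2}2$, there is a nonzero $F_0\in\Z[X,Y]$ of total degree at most $D$ which vanishes at the $M$ points $(h_i,t_i)$. By Cramer's rule we can choose its coefficients to be at most $M!\,H^{DM}$ in absolute value. Let $F_l=\partial^lF_0/\partial X^l$. There is a constant $B$, depending only on $R$, such that for all $l$ and $i$,
$$
|F_l(h_i,t_i)|\le H^B\qquad\text{and}\qquad|F_l(w,-v)|\le H^Bv^D .
$$
We take $K>BR$, so that $H^B<v^{1/R}$.

We show by induction that every $F_l$ vanishes at all the points $(h_i,t_i)$. Assume this for $F_l$. By~\eqref{eq:tangent}, $(w,-v)\equiv(h_i,t_i)\pmod{\sigma_i}$, and hence $\sigma_1\cdots\sigma_M$ divides $F_l(w,-v)$. This product exceeds $v^{M/R}=v^{D+1}$, so $F_l(w,-v)=0$. The second relation in~\eqref{eq:tangent} now shows that $\sigma_im_i$ divides $F_l(w,t_i)$. Expanding at $X=h_i$ gives
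$$
F_l(w,t_i)=(w-h_i)\bigl(F_{l+1}(h_i,t_i)+(w-h_i)z_i\bigr)
$$
for some integer $z_i$. The exact power of $p_i$ in the first factor is $m_i$, so $\sigma_i$ divides the second factor, and therefore $\sigma_i$ divides $F_{l+1}(h_i,t_i)$. Since $\sigma_i>H^B$, we have $F_{l+1}(h_i,t_i)=0$, which completes the induction.

It follows that $F_0(X,t_i)$ is the zero polynomial for $M>D$ distinct values $t_i$. Hence $F_0=0$, a contradiction.
\end{proof}

\section{Exclusion of Long Codes in the Johnson Scheme}\label{sec:Johnson}

We now combine the location of the spectral support with the bounds on $\Upsilon$.

\begin{theorem}\label{thm:longJ}
A long code in $\J(n,w)$ satisfies $s\ge(3/4-o(1))d-\log\log\log n$. If $n>3w$, then it satisfies $s\ge(3/4-o(1))d$.
\end{theorem}
\begin{proof}
We may assume that $s\le d$. Since $v>T(d)$ and $v\le n\le2v$, we have $\log d=o(\log v)$ and $\log n=(1+o(1))\log v$. In particular,
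\begin{equation}\label{eq:demand}
\log\bigl((v/d)^{d-1}\bigr)=(1-o(1))\,d\log n .
\end{equation}
We distinguish between three cases.

\begin{enumerate}
\item Suppose that $v\le2w$, that is, $n\le3w$. Let $H=\lfloor\sqrt{dn}\rfloor+1$. For large $d$ we have $w\ge64d^3$ and $H\le2\sqrt{dw}\le w/2$. By Corollary~\ref{cor:central}, at least $e$ elements of $\cS$ exceed $w-H$. Corollary~\ref{cor:upperJ}, Lemma~\ref{lem:balanced}, and~\eqref{eq:demand} give
$$
(1-o(1))d\le2s-e+\sqrt d+2\log\log\log n+O(1).
$$
Since $e\ge d/2-1$, we obtain $s\ge(3/4-o(1))d-\log\log\log n$.

\item Suppose that $v>2w$ and $w\ge v^{1/3}$. Let $H=3d$, which is at most $w/2$ for large $d$. Since $v-w>n/3$, the integers $h$ in Corollary~\ref{cor:central} are smaller than $H$. By Lemma~\ref{lem:unbalanced}, $\log\Upsilon=o(d\log n)$. Let $\lambda=\log w/\log n\le1$. Corollary~\ref{cor:upperJ} and~\eqref{eq:demand} give $(1-o(1))d\le s+\lambda(s-e)$, and hence
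$$
s\ge\frac{1+\lambda/2}{1+\lambda}\,d-o(d)\ge\frac34d-o(d).
$$

\item Suppose that $w<v^{1/3}$. Lemma~\ref{lem:shadow} with $r=0$ gives $(v/d)^{d-1}\le a\le(wn)^s\le n^{4s/3}$. By~\eqref{eq:demand}, $s\ge(3/4-o(1))d$. \qedhere
\end{enumerate}
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:main}.}
Every code is either short or long. Short codes in both schemes are covered by Theorem~\ref{thm:short}. Long codes are covered by Theorem~\ref{thm:longJ} in the Johnson scheme and by Theorem~\ref{thm:longH} in the Hamming scheme. The error terms in these theorems depend only on $d$ and $\omega$, so they are smaller than $\varepsilon$ once $d\ge d_0(\varepsilon,\omega)$. \hfill$\Box$

\end{document}
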